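\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\MLS}{\ensuremath{\mathsf{ML}(\ast)}}
\newcommand{\GML}{\ensuremath{\mathsf{GML}}}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\same}{\mathtt{same}}
\newcommand{\code}{\mathtt{code}}
\newcommand{\stock}{\mathtt{stock}}
\newcommand{\cover}{\mathtt{cover}}
\newcommand{\match}{\mathtt{match}}
\newcommand{\keep}{\mathtt{keep}}
\newcommand{\step}{\mathtt{step}}

\title{Modal Logic with Separating Conjunction on Finite Forests:\\
A Short Proof of Tower-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bednarczyk, Demri, Fervari and Mansutti that
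satisfiability is \Tower-complete for \MLS, the modal logic K with separating conjunction on
finite forests. The lower bound rests on three mutually recursive formulae and a direct
simulation of counter machines. It needs no nominals, no grid, and no order or successor on
the encoded objects: only equality is ever tested. As a complement, we reprove without games
that \MLS{} is strictly less expressive than graded modal logic.
\end{abstract}

\section{Introduction}

The separating conjunction $\ast$ of separation logic~\cite{Rey02} cuts a structure in two
and describes each part on its own. Adding it to the modal logic K, interpreted on finite
forests, gives the logic \MLS. Bednarczyk, Demri, Fervari and Mansutti~\cite{BDFM20,BDFM23}
proved that its satisfiability problem is \Tower-complete, although it is less expressive than
the graded modal logic \GML. The lower bound is the hard part. The only quantifier over sets
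is $\ast$, and it acts by deleting edges, so it may damage the very objects that one is trying
to compare.

\paragraph{Our motivations.}
The only earlier proof that we know, that of~\cite{BDFM20}, adapts a construction for K with
propositional quantifiers~\cite{BD22}, in the tradition of Stockmeyer's nested
counters~\cite{Sto74}. A world encodes a binary number whose bits sit on its children, and
these children encode the positions of the bits. All numbers are forced to occur by asking for
zero and for closure under successor. The successor requires an order on positions and a
partition of the bits into three zones. These in turn require local nominals, simulated by
five kinds of auxiliary leaves, and fork-shaped submodels. The arithmetic is then redone on
pairs of numbers in order to tile a grid. Our aim is to show that none of this is needed.

\paragraph{Our contributions.}
We prove the same theorem, under the same (elementary) reductions, from three observations.
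\begin{itemize}
\item \emph{Equality needs no names.} The property ``all worlds at distance $d$ have the same
value'' has a one-line recursive definition. To compare two worlds, we delete the others.
\item \emph{Getting all values needs no arithmetic.} A world has a spare child, its
\emph{stock}, which can be pruned to any value. It is enough to say that every value so
obtained is also the value of an ordinary child.
\item \emph{Counters need no order.} We treat the values as tokens, and a counter as a box of
tokens.
\end{itemize}
The whole proof is in Section~\ref{sec:tower}. It uses two textbook facts: the simulation of
Turing machines by counter machines and, for the upper bound, the decision procedure for
monadic second-order logic on finite trees. Section~\ref{sec:gml} is independent and treats
expressive power. We do not revisit the results of~\cite{BDFM20} on the composition operator
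of ambient logic.

Several ingredients are borrowed. The nested encoding is that of~\cite{BD22,BDFM20}.
From~\cite{BDFM20} we also take the principle that an encoding which stays well formed in a
submodel keeps its value, the use of one side of $\ast$ to protect the children of a world,
and the route to the upper bound. The first two observations have counterparts in modal team
logic, where splitting leaves the model intact. Our equality test follows the pattern by which
dependence is defined there from constancy, and L\"uck~\cite{Luc19} forces all bisimulation
types to occur by quantifying over subteams. Representing a counter by a set of points is also
familiar in modal logic, see e.g.~\cite{HK15}. What we add is a way to make these ideas
survive the deletion of edges, by placing a stock inside every encoding.

\section{Preliminaries}

A \emph{finite forest} is a Kripke structure $\M=(W,R,V)$ in which $R$ is the child relation
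of a finite disjoint union of finite rooted trees. We write $R^d(w)$ for the set of worlds
exactly $d$ steps below $w$, so that $R^0(w)=\{w\}$. A \emph{submodel} of $\M$ is a forest
$(W,R',V)$ with $R'\subseteq R$. We write $\M=\M_1+\M_2$ when $\M_1$ and $\M_2$ are submodels
and each edge of $\M$ lies in exactly one of them.

\paragraph{The logic.}
The formulae of \MLS{} are given by
\[
\varphi ::= \top \mid p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \Diamond\varphi
\mid \varphi\ast\varphi .
\]
The modal part has its usual semantics, $\Box$ stands for $\neg\Diamond\neg$, and
\[
\M,w\models\varphi_1\ast\varphi_2 \iff
\M=\M_1+\M_2 \text{ for some $\M_1,\M_2$ with } \M_1,w\models\varphi_1
\text{ and } \M_2,w\models\varphi_2 .
\]
Thus $\top\ast\varphi$ says that $\varphi$ holds in some submodel. Truth at $w$ depends only
on the subtree rooted at $w$. For a propositional formula $\alpha$, an \emph{$\alpha$-world}
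(or \emph{$\alpha$-child}) is one that satisfies $\alpha$; this does not change in submodels.
The formula $\neg(\Diamond\alpha\ast\Diamond\alpha)$ says that there is at most one
$\alpha$-child. The problem Sat(\MLS) asks whether a given formula holds at some world of
some finite forest.

\paragraph{The complexity class.}
Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The class \Tower{} consists of the problems
decidable in deterministic time $\tow(e(n))$ for some elementary function $e$. Hardness refers
to many-one reductions computable in elementary time~\cite{Sch16}.

\section{Satisfiability for \MLS{} is Tower-complete}\label{sec:tower}

We first encode the elements of a very large set by trees, and then use them as the tokens of
a machine.

\subsection{Enforcing tower-many values}

Fix atomic propositions $p_1,\dots,p_r$ with $r\ge2$. The \emph{letters} are the $r$ mutually
exclusive formulae $p_i\wedge\bigwedge_{i'\ne i}\neg p_{i'}$. Let $\Sigma$ be the set of
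letters and $\ell$ their disjunction. A world is \emph{blank} if it satisfies $\neg\ell$.
The \emph{values} of level $j$ are the elements of $D_j$, where
\[
D_0=\{0\},\qquad D_{j+1}=\text{the set of all functions } D_j\to\Sigma .
\]
Note that $|D_j|\ge\tow(j)$.

\paragraph{Codes and stocks.}
Every world is a \emph{$0$-code} of value $0$, and is also a \emph{$0$-stock}. Inductively, for
$\alpha\in\Sigma\cup\{\ell\}$, we say that
\begin{itemize}
\item $w$ \emph{$j$-covers} $\alpha$ if all its $\alpha$-children are $j$-codes, one of its
blank children is a $j$-stock, and every $x\in D_j$ is the value of at least one
$\alpha$-child;
\item $w$ is a \emph{$(j+1)$-code of value $f\in D_{j+1}$} if it $j$-covers $\ell$ and, for
all $x\in D_j$, its $\ell$-children of value $x$ satisfy $f(x)$;
\item $w$ is a \emph{$(j+1)$-stock} if it $j$-covers every letter.
\end{itemize}
So the $\ell$-children of a code list the graph of a function, possibly with repetitions,
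while those of a stock list all of $D_j\times\Sigma$. The value of a $j$-code is unique.
These notions depend only on the edges and letters below $w$, and not on the propositions true
at $w$ itself.

\begin{lemma}\label{lem:stable}
If $w$ is a $j$-code both in $\M$ and in a submodel $\M'$, then its two values are equal.
\end{lemma}
\begin{proof}
This is trivial at level $0$. At level $j+1$, let $f$ and $f'$ be the values in $\M$ and
$\M'$, and let $x\in D_j$. In $\M'$, the world $w$ has an $\ell$-child $u$ of value $x$. In
$\M$, the world $u$ is also an $\ell$-child of $w$, hence a $j$-code, and its value is $x$ by
induction. The letter of $u$ is therefore both $f'(x)$ and $f(x)$.
\end{proof}

\begin{lemma}\label{lem:prune}
A $j$-stock can be turned into a $j$-code of any given value by deleting some of its outgoing
edges. For $j\ge1$, this can be done so that its remaining $\ell$-children have distinct
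values. Moreover, $j$-stocks exist for all $j$.
\end{lemma}
\begin{proof}
Level $0$ is again trivial. To obtain the value $f$ from a $(j+1)$-stock, keep one blank child
that is a $j$-stock and, for each $x\in D_j$, one $f(x)$-child of value $x$. To build a
$(j+1)$-stock, give a fresh root a blank child that is a $j$-stock and, for each
$(x,a)\in D_j\times\Sigma$, an $a$-child that is a $j$-code of value $x$. These exist by
induction.
\end{proof}

\paragraph{The formulae.}
We define $\stock_j$, $\same^d_j$ (for $d\ge0$) and $\cover_j(\alpha)$ (for
$\alpha\in\Sigma\cup\{\ell\}$) by mutual recursion. We use the following abbreviations, in
which $\alpha$ and $\beta$ may be any propositional formulae:
\begin{align*}
\code_j &:= \same^0_j,\\
\match^d_j(\alpha,\beta) &:= \top\ast(\same^d_j\wedge\Diamond^d\alpha\wedge\Diamond^d\beta),\\
\keep_j(\alpha,\varphi) &:= \neg\big((\Box\neg\alpha)\ast(\Box\,\code_j\wedge\neg\varphi)\big).
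\end{align*}
Let $\stock_0:=\top$, $\same^d_0:=\top$ and
\begin{align*}
\cover_j(\alpha) &:= \Box(\alpha\Rightarrow\code_j)\ \wedge\ \Diamond(\neg\ell\wedge\stock_j)
\ \wedge\ \keep_j\big(\alpha,\ \Diamond\neg\ell\Rightarrow\match^1_j(\neg\ell,\alpha)\big),\\
\stock_{j+1} &:= \bigwedge_{a\in\Sigma}\cover_j(a),\\
\same^d_{j+1} &:= \Box^d\cover_j(\ell)\ \wedge
\bigwedge_{a\ne b\in\Sigma}\neg\match^{d+1}_j(a,b).
\end{align*}

\begin{lemma}\label{lem:formulae}
For every $j$, the following hold at every world $w$ of every finite forest.
\begin{enumerate}
\item $\stock_j$ is true iff $w$ is a $j$-stock.
\item $\same^d_j$ is true iff all worlds of $R^d(w)$ are $j$-codes, all of the same value.
In particular, $\code_j$ is true iff $w$ is a $j$-code.
\item Let $d\ge1$, and suppose that all $\alpha$-worlds and all $\beta$-worlds of $R^d(w)$ are
$j$-codes. Then $\match^d_j(\alpha,\beta)$ is true iff $R^d(w)$ contains an $\alpha$-world and
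a $\beta$-world of equal value.
\item $\keep_j(\alpha,\varphi)$ is true iff $\varphi$ holds at $w$ in every submodel in which
$w$ retains all its $\alpha$-children and all remaining children of $w$ are $j$-codes.
\item $\cover_j(\alpha)$ is true iff $w$ $j$-covers $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 are trivial for $j=0$. Assuming them for $j$, we prove items 3--5 for $j$, and
then items 1 and 2 for $j+1$.

\emph{Item 3.} If the formula is true, then in some submodel an $\alpha$-world and a
$\beta$-world of $R^d(w)$ are $j$-codes of equal value. By Lemma~\ref{lem:stable}, these are
their original values. Conversely, given two such worlds, delete the edges entering all other
worlds of $R^d(w)$.

\emph{Item 4.} If $\M=\M_1+\M_2$, then $\M_1,w\models\Box\neg\alpha$ exactly when $w$ retains
all its $\alpha$-children in $\M_2$.

\emph{Item 5.} The first two conjuncts say that the $\alpha$-children are $j$-codes and that
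some blank child $s$ is a $j$-stock. Assuming this, we show that the third conjunct holds iff
every $x\in D_j$ is the value of an $\alpha$-child.

Suppose that it holds, and let $x\in D_j$. Prune $s$ to a $j$-code of value $x$
(Lemma~\ref{lem:prune}), and detach from $w$ every child other than $s$ and the
$\alpha$-children. By item~4, $\match^1_j(\neg\ell,\alpha)$ holds in this submodel. As $s$ is
now the only blank child, item~3 gives an $\alpha$-child of value $x$, and the subtree of this
child has not been touched.

Conversely, suppose that every value occurs. Take a submodel as in item~4 in which $w$ has a
blank child, and let $x$ be the value of this child. In the original forest, some
$\alpha$-child has value $x$. It is still a child and a $j$-code in the submodel, so it still
has value $x$ by Lemma~\ref{lem:stable}. Hence $\match^1_j(\neg\ell,\alpha)$ holds there.

\emph{Items 1 and 2 for $j+1$.} Item~1 is immediate from item~5. The first conjunct of
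$\same^d_{j+1}$ says that every world of $R^d(w)$ $j$-covers $\ell$, as a $(j+1)$-code must.
Assume this. Then all $\ell$-worlds of $R^{d+1}(w)$ are $j$-codes, and by item~3 the second
conjunct says that any two of equal value carry the same letter. Equivalently, there is a
single $f\in D_{j+1}$ such that, for all $x$, those of value $x$ satisfy $f(x)$. This means
that all worlds of $R^d(w)$ are $(j+1)$-codes of value $f$.
\end{proof}

\subsection{Running a machine on tower-many tokens}

A \emph{token machine} $\A$ has a finite set $Q$ of states, a finite set $\Sigma$ of at least
two \emph{boxes}, an initial state $q_0$, an initial box $a_0$, and a set of transitions
\[
t=(q,Z,a,b,q'),\qquad\text{where } q\ne q'\in Q,\quad Z\subseteq\Sigma,\quad a,b\in\Sigma .
\]
The transition $t$ checks that the boxes in $Z$ are empty and moves one token from $a$ to $b$
(possibly $a=b$). We identify the boxes with letters and, for a given $k\ge1$, take $D_k$ as
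the set of tokens. A \emph{configuration} is then a pair $(q,f)\in Q\times D_{k+1}$. The
transition $t$ leads from $(q,f)$ to $(q',f')$ by moving the token $x$ if
\[
f \text{ takes no value in } Z,\qquad f(x)=a,\qquad f'(x)=b,\qquad
f'(y)=f(y)\ \text{ for all } y\ne x .
\]
Runs start from $(q_0,f_0)$, where $f_0$ is the constant function with value $a_0$.

We regard states and transitions as fresh atomic propositions. A configuration $(q,f)$ is
represented by a $q$-child of the root that is a $(k+1)$-code of value $f$. Among the children
of this code, the proposition $t$ marks the token that the transition $t$ is about to move.
For $t=(q,Z,a,b,q')$, the formula $c^t$ below says that a token is in the box $c$ after the
move:
\[
b^t:=(b\wedge\neg t)\vee(a\wedge t),\qquad\qquad c^t:=c\wedge\neg t\quad\text{for } c\ne b .
\]
Writing $\Delta_q$ for the set of transitions leaving $q$, we define
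\begin{align*}
\step_t :={}& \Box\,\code_{k+1}\ \wedge\
\Diamond\Big(q\wedge\Diamond(t\wedge a)\wedge\neg(\Diamond t\ast\Diamond t)
\wedge\bigwedge_{z\in Z}\Box\neg z\Big)\\
&\wedge\ \Diamond(q'\wedge\Box\neg t)\ \wedge
\bigwedge_{c\ne e\in\Sigma}\neg\match^2_k(c^t,e^t),\\[4pt]
\Phi_{\A,k} :={}& \Box\,\code_{k+1}\ \wedge\
\Diamond\big(q_0\wedge\Box(\ell\Rightarrow a_0)\big)\\
&\wedge\ \bigwedge_{q\in Q}\keep_{k+1}\Big(\neg q,\
\Diamond q\Rightarrow\bigvee_{t\in\Delta_q}(\top\ast\step_t)\Big).
\end{align*}
The formula $\Phi_{\A,k}$ says that the initial configuration is present, and that every
configuration that is present has a successor that is present.

\begin{lemma}\label{lem:machine}
$\Phi_{\A,k}$ is satisfiable iff $\A$ has an infinite run on the set of tokens $D_k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:formulae}(3), when $\Box\,\code_{k+1}$ holds, the last conjunct of $\step_t$
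says:
\begin{equation}\label{eq:agree}
\text{if two $\ell$-grandchildren of equal value satisfy $c^t$ and $e^t$ respectively,
then $c=e$.}
\end{equation}

($\Rightarrow$) Let $\M,w\models\Phi_{\A,k}$. All children of $w$ are $(k+1)$-codes. Let $C$
be the set of pairs $(q,f)$ such that $w$ has a $q$-child of value $f$. Then $(q_0,f_0)\in C$,
so it suffices to find a successor in $C$ for each $(q,f)\in C$.

Pick a $q$-child $u$ of value $f$ and detach all other $q$-children from $w$. By
Lemma~\ref{lem:formulae}(4), some further submodel satisfies $\step_t$ for a transition
$t=(q,Z,a,b,q')$. We work in that submodel. Its $q$-child can only be $u$, which still has
value $f$ by Lemma~\ref{lem:stable}. So $f$ takes no value in $Z$, and $u$ has exactly one
$t$-child. That child has the letter $a$, so its value $x$ satisfies $f(x)=a$. There is also a
$q'$-child $v$ of $w$ without $t$-children. Let $f'$ be its value. By Lemma~\ref{lem:stable},
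$(q',f')\in C$.

For every token $y$, the world $v$ has an $\ell$-child of value $y$, which satisfies
$f'(y)^t$. The world $u$ has one that satisfies $b^t$ if $y=x$, and $f(y)^t$ otherwise.
By~\eqref{eq:agree}, $f'(x)=b$ and $f'(y)=f(y)$ for all $y\neq x$. Hence $t$ leads from
$(q,f)$ to $(q',f')$.

($\Leftarrow$) Let $C$ be the finite set of configurations on an infinite run. For each
$(q,f)\in C$, choose a transition $t$ and a token $x$ leading to a configuration in $C$. Give
a fresh root $w$ a child representing $(q,f)$: it satisfies $q$ and no other state, and it is
a $(k+1)$-code of value $f$ whose $\ell$-children have distinct values
(Lemma~\ref{lem:prune}). Mark its $\ell$-child of value $x$ with $t$. Transitions hold nowhere
else.

The first two conjuncts of $\Phi_{\A,k}$ hold at $w$. For the third, take a submodel in which
$w$ retains all its $\neg q$-children, all remaining children are $(k+1)$-codes, and some
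$q$-child $u$ remains. By Lemma~\ref{lem:stable}, the remaining children and
$\ell$-grandchildren of $w$ have their original values. Let $u$ represent $(q,f)$, and let
$t$, $x$ and $(q',f')$ be the chosen transition, token and successor. As $q'\ne q$, the child
$v$ representing $(q',f')$ remains. It has no $t$-child, since its own mark belongs to
$\Delta_{q'}$. Being a code, $u$ still has an $\ell$-child of value $x$, and this must be the
marked one.

Now detach all children of $w$ except $u$ and $v$. An $\ell$-grandchild of value $y$ then
satisfies $c^t$ only for $c=f'(y)$. So~\eqref{eq:agree} holds, and with it $\step_t$.
\end{proof}

\begin{theorem}[\cite{BDFM20}]\label{thm:tower}
\textnormal{Sat(\MLS)} is \Tower-complete.
\end{theorem}
\begin{proof}
\emph{Lower bound.} Let $L$ be decided by a deterministic Turing machine in time $\tow(e(n))$,
with $e$ elementary. The classical simulation~\cite{Min67,FMR68} stores the two halves of the
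tape as numerals in two counters and uses a third for scratch work. A computation on $s$ cells
then needs counter values of at most $2^{O(s)}$. Given an input of length $n$, which we load by
a sequence of increments, we thus obtain in elementary time a deterministic counter machine
that starts with empty counters, halts, and accepts iff the input is in $L$. The sum of its
counters stays below $\tow(k)$, where $k=e(n)+n+O(1)$.

Take one box for each counter, and a further box $a_0$ as a reservoir. An increment, a
decrement and a successful zero test of the counter $c$, from state $q$ to state $q'$, become
respectively
\[
(q,\emptyset,a_0,c,q'),\qquad (q,\emptyset,c,a_0,q'),\qquad (q,\{c\},a_0,a_0,q').
\]
Use fresh states and idle transitions $(q,\emptyset,a_0,a_0,q')$ to ensure that every
transition changes the state, and to put the accepting state on a cycle. The rejecting state
has no outgoing transition. Since $|D_k|\ge\tow(k)$, the reservoir is never empty. So the
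resulting token machine $\A$ has an infinite run iff the input is in $L$. By
Lemma~\ref{lem:machine}, this holds iff $\Phi_{\A,k}$ is satisfiable.

The definitions in $\Phi_{\A,k}$ unfold to depth $O(k)$ and only involve superscripts
$d\le k+2$, so each right-hand side has length polynomial in $|\A|+k$. Hence $\Phi_{\A,k}$ can
be written in time $(|\A|+k)^{O(k)}$, and the reduction is elementary.

\emph{Upper bound.} Satisfiability of monadic second-order logic on finite labelled trees is
in \Tower, by the translation into tree automata~\cite{TW68,Don70}. Let a set $X$ of worlds
stand for the submodel made of the edges entering $X$. Translate $\varphi$ into a formula
$\varphi^\circ(x,X)$, with the obvious clauses for atoms and Boolean connectives and with
\begin{align*}
(\Diamond\psi)^\circ(x,X)&:=\exists y\,\big(R(x,y)\wedge y\in X\wedge\psi^\circ(y,X)\big),\\
(\psi\ast\chi)^\circ(x,X)&:=\exists Y\,\exists Y'\,
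\big(X=Y\uplus Y'\wedge\psi^\circ(x,Y)\wedge\chi^\circ(x,Y')\big).
\end{align*}
Then $\varphi$ is satisfiable iff $\exists x\,\exists X\,\varphi^\circ(x,X)$ holds in some
finite tree.
\end{proof}

\section{\MLS{} is Strictly Weaker Than \GML}\label{sec:gml}

The logic \GML{} extends K with the modalities $\Diamond_{\ge k}$ (``at least $k$ children
satisfy''), from which $\Diamond_{=k}$ is definable. The inclusion of \MLS{} in \GML{} below
condenses the counting argument of~\cite{BDFM20}. For strictness we use their separating
formula and their trick of hiding an edge, but replace their Ehrenfeucht--Fra\"iss\'e games by
a monotonicity argument.

Fix a finite set $P$ of atomic propositions and let $k\ge1$. The \emph{$(0,k)$-type} of a
world is the set of propositions of $P$ true at it. Its \emph{$(m+1,k)$-type} consists of this
set and, for each $(m,k)$-type, the number of its children of that type, truncated at $k$.
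There are finitely many $(m,k)$-types, and each is definable in \GML.

\begin{lemma}\label{lem:split}
For all $m$ and $k$, the following holds for all large enough $K$. If $(\M,w)$ and $(\N,v)$
have the same $(m,K)$-type and $\M=\M_1+\M_2$, then there is a split $\N=\N_1+\N_2$ such that
$(\M_i,w)$ and $(\N_i,v)$ have the same $(m,k)$-type for $i=1,2$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. For $m+1$, let $T$ be the number of $(m,k)$-types, and let
$K\ge2Tk$ be large enough for $m$. The \emph{fate} of a child is the pair $(i,\theta)$, where
$i$ is the part that receives its incoming edge and $\theta$ is its $(m,k)$-type in that part.
There are $2T$ fates. Group the children of $w$, and those of $v$, by $(m,K)$-type. By
induction, a child of $v$ can be given the fate of any child of $w$ in the corresponding
group. These choices concern disjoint sets of edges, so they are independent.

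If two corresponding groups have equal size, copy the fates along a bijection. Otherwise both
have at least $K$ members, so some fate occurs at least $k$ times in the group below $w$. Copy
each fate as often as it occurs, but at most $k$ times, and give that frequent fate to the
rest of the group below $v$. In the end each fate occurs equally often below $w$ and $v$, up
to truncation at $k$. Edges not below $v$ are distributed arbitrarily.
\end{proof}

\begin{theorem}[\cite{BDFM20}]
On finite forests, every formula of \MLS{} is equivalent to one of \GML, but no formula of
\MLS{} is equivalent to $\Diamond_{=2}\Diamond_{=1}\top$.
\end{theorem}
\begin{proof}
The truth of a formula over $P$ of modal depth at most $m$ is determined by the $(m,k)$-type,
for all large enough $k$. This follows by structural induction, Lemma~\ref{lem:split} being
the case of $\ast$. The formula is therefore equivalent to a finite disjunction of types.

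For the second claim, observe that $\psi\ast\chi$ stays true at $w$ when we add an edge
leaving a child $u$ of $w$. Indeed, the new edge can be put in the part that does not contain
$(w,u)$, where it cannot be reached from $w$.

Any formula $\varphi$ is a Boolean combination of atoms, formulae $\Diamond\psi$, and some
number $n$ of formulae $\psi\ast\chi$. Let all atomic propositions be false everywhere, and
let $w$ be the root of a tree of height two with $n+2$ childless children, one child having
one child, and one child having two children. Take $n+1$ of the childless children in turn,
and attach to each two previously isolated worlds, one edge at a time. The truth value of
$\Diamond_{=2}\Diamond_{=1}\top$ at $w$ changes at each of these $2n+2$ steps. The subtrees at
the children of $w$ always show the same three shapes, so the formulae $\Diamond\psi$ never
change their truth value. Each $\psi\ast\chi$ changes at most once. Hence $\varphi$ changes at
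most $n$ times.
\end{proof}

\section{Conclusion}

We have derived the \Tower-hardness of \MLS{} from an equality test alone. Deleting edges
serves both to select the worlds to be compared and to generate every value from a stock, and
Lemma~\ref{lem:stable} is the only protection against deletion that is needed. As
in~\cite{BDFM20}, the formulae are exponential in the height of the tower. We have not tried
to optimise the lower bounds that the reduction gives at a fixed modal depth.

\end{document}
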